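\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{On Extensions of Pro-$p$ Groups of Type $\FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a pro-$p$ group of type $\FP_\infty$. We prove that if $G$ is (finite exponent)-by-nilpotent-by-(finite rank), then it has finite rank. Solubility is not assumed. This settles a conjecture of Kropholler for, among others, all soluble pro-$p$ groups whose second derived subgroup has finite exponent. We also treat quotients which are not analytic: if $G$ is an extension of an elementary abelian group by any group of finite virtual cohomological dimension, then the kernel is finite.
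\end{abstract}

\maketitle

\section*{Introduction}

A pro-$p$ group $G$ is of type $\FP_n$ when the trivial module $\Z_p$ has a resolution by free profinite $\Z_p\llbracket G\rrbracket$-modules which are finitely generated in degrees up to $n$. It is equivalent to ask that $H_i(G,\F_p)$ be finite for $i\leq n$. If this holds for all $n$, then $G$ is of type $\FP_\infty$.

Kropholler \cite{Krop} proved that abstract soluble groups of type $\FP_\infty$ have finite virtual cohomological dimension, as one case of a theorem about groups assembled from finite-dimensional pieces. He asked whether soluble pro-$p$ groups of type $\FP_\infty$ have finite rank \cite[Open Question 6.12.1]{RZ}. Wilson \cite{Wilson} obtained strong restrictions on finitely presented soluble pro-$p$ groups from the Golod--Shafarevich inequality. Higher finiteness properties were studied by King \cite{King} for metabelian groups, and by Kochloukova and Pinto \cite{KP} for nilpotent-by-abelian ones.

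The work closest to ours is that of Corob Cook \cite{CC}. He builds a profinite version of Kropholler's hierarchy, states a non-vanishing theorem for the cohomology of its $\FP_\infty$ members, and deduces the virtually torsion-free case of the conjecture. His argument depends on \cite[Proposition 4.2]{CC}, which concerns direct limits of profinite modules and is false as stated: see Example \ref{limits}. We therefore use none of the results of \cite{CC}, and our methods avoid such direct limits altogether.

We prove two theorems about a pro-$p$ group $G$ of type $\FP_\infty$ with a normal subgroup $N$. Theorem \ref{main1} says that \emph{if $G/N$ has finite rank and $N$ is an extension of a group of finite exponent by a nilpotent group, then $G$ has finite rank}. Neither $N$ nor $G/N$ has to be soluble, and $N$ may be any group satisfying an Engel identity. In Theorem \ref{main2} the quotient is no longer analytic: \emph{if $G/N$ has finite virtual cohomological dimension and $N$ is elementary abelian, then $N$ is finite}. The same theorem covers split extensions with torsion-free abelian kernel when $\cd(G/N)<p$. These results fall short of the full conjecture, which we do not resolve.

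The proof of the first theorem compares two rates of growth, as Wilson's does. Suppose $G/N$ has dimension $r$ and $N$ is not finitely generated. Section \ref{open} finds open subgroups $V$ of index $O(D^r)$ which have abelian quotients of rank $D$. The Betti numbers of $V$ are then $O(D^r)$ in each degree. We show that in some fixed degree they grow at least like $D^{r+1}$. When $N$ has finite exponent this is done in Section \ref{exponent}, using Atiyah's filtration of the representation ring. The nilpotent layer is handled in Section \ref{nilpotent}, using coefficient modules whose homology has a wide gap in its grading.

Counting of this kind is not available for a general quotient of finite cohomological dimension. Section \ref{exterior} replaces it with an argument showing that the exterior powers of an infinite module cannot all have finite homology. To apply this we have to rule out cancellation between infinite terms of the Lyndon--Hochschild--Serre spectral sequence, which is done in Section \ref{functors} by means of polynomial functors. The two theorems are assembled in Section \ref{main}, and Section \ref{soluble} returns to Kropholler's question.

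\section{Pro-\texorpdfstring{$p$}{p} Groups and Modules}
\label{prelim}

Our references are \cite{RZ} and \cite{SW} for the homology of profinite groups, and \cite{DDMS} for groups of finite rank. Subgroups are closed, homomorphisms are continuous, generation is topological and modules are profinite. We write $d(X)$ for the least number of generators of a group $X$, and $b_n(G)=\dim H_n(G,\F_p)$. Homology commutes with inverse limits, and inverse limits of profinite modules are exact.

\begin{lem}
\label{betti}
Let $G$ be a pro-$p$ group of type $\FP_n$, with $n\geq1$.
\begin{enumerate}[(i)]
\item If $V\leq G$ is open, then $V$ is of type $\FP_n$ and $b_n(V)\leq|G:V|\,b_n(G)$.
\item If $M$ is a finite $\Z_p\llbracket G\rrbracket$-module, then every subquotient $X$ of $H_n(G,M)$ has $d(X)\leq b_n(G)d(M)$.
\item Every finitely generated subquotient $X$ of the discrete group $H^{n+1}(G,\Z)$ has $d(X)\leq b_n(G)$.
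\end{enumerate}
\end{lem}
\begin{proof}
The minimal free resolution of $\Z_p$ has rank $b_i(G)$ in degree $i$. Restricting it to $V$ gives (i). It exhibits $H_n(G,M)$ as a subquotient of $M^{b_n(G)}$, which gives (ii). Finally, $H^{n+1}(G,\Z)$ is the Pontryagin dual of $H_n(G,\Z_p)$, a subquotient of $\Z_p^{b_n(G)}$.
\end{proof}

Kropholler's proof uses the fact that the cohomology of an abstract $\FP_\infty$ group commutes with direct limits. The substitute proposed in \cite[Proposition 4.2]{CC} is that $\varinjlim H^n(G,A^i)\to H^n(G,\varinjlim A^i)$ is onto whenever the maps in the system $\{A^i\}$ are onto, both limits being taken among profinite modules. This fails already for $G=\Z_p$.

\begin{example}
\label{limits}
Let $\Omega=\F_p\llbracket\Z_p\rrbracket=\F_p\llbracket t\rrbracket$ and $P=\prod_{j\geq0}\Omega e_j$. Let $K_i$ be generated by $te_0-e_1,\ldots,te_0-e_i$, and put $A^i=P/K_i$. Then $A^i\cong\Omega e_0\times\prod_{j>i}\Omega e_j$, so $H^0(\Z_p,A^i)=0$ for all $i$. As $e_j\to0$, the closure of $\bigcup K_i$ contains $te_0$, and hence every $e_j$ with $j\geq1$. So the profinite direct limit of the $A^i$ is $\F_p$, whose $H^0$ is not zero.
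\end{example}

\section{Open Subgroups of Polynomial Index}
\label{open}

By the dimension of a pro-$p$ group of finite rank we mean its dimension as a $p$-adic analytic group.

\begin{lem}
\label{index}
Let $G$ be a finitely generated pro-$p$ group, and $N$ a normal subgroup such that $G/N$ has finite rank and dimension $r$. Let $A$ be a quotient of the $G$-module $N^{\ab}$, and suppose $p^{s-1}A/p^sA$ is infinite for some $s\geq1$. Then there is a constant $C$ with the following property. For each $D\geq1$ there are an open subgroup $V\geq N$ with $|G:V|\leq CD^r$, and a homomorphism $\psi:V\to(\Z/p^s)^D$ whose restriction to $N$ is surjective and factors through $A$.
\end{lem}
\begin{proof}
After passing to an open subgroup containing $N$, we may assume that $Q=G/N$ is uniform and $[Q,Q]\leq Q^{p^2}$. Let $\mathfrak m$ be the maximal ideal of $\Z_p\llbracket Q\rrbracket$. We have $g^{p^2}-1\in\mathfrak m^3$ for $g\in Q$, so the graded ring of the $\mathfrak m$-adic filtration is commutative and Noetherian. Since $Q$ is finitely presented, $A$ is a finitely generated $\Z_p\llbracket Q\rrbracket$-module.

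Put $M=A/p^sA$ and $M'=p^{s-1}M$. The graded module of the filtration $M'\cap\mathfrak m^iM$ is generated in degrees at most $c$, say. By successive approximation we get the Artin--Rees inclusion $M'\cap\mathfrak m^{D+c}M\subseteq\mathfrak m^DM'$. Let $\bar M=M/\mathfrak m^{D+c}M$, a finite module. Then $p^{s-1}\bar M$ maps onto $M'/\mathfrak m^DM'$, which has dimension at least $D$ by Nakayama's lemma, because $M'$ is infinite. So there is a surjection $\psi:N\to\bar M\to(\Z/p^s)^D$.

Take $m$ least with $p^m\geq D+c$, and let $g\in Q$. Then $g^{p^m}-1$ maps $\bar M$ into $p\bar M$. By induction $g^{p^{m+l}}-1$ maps $\bar M$ into $p^{l+1}\bar M$. Hence $\psi$ is invariant under $Q^{p^{m+s}}$, and the obstruction to extending it over the preimage of this subgroup lies in $H^2(Q^{p^{m+s}},(\Z/p^s)^D)$.

For a uniform group $U$, Lazard's theorem says that $H^*(U,\F_p)$ is generated in degree one \cite[Section 5.1]{SW}. So restriction from $U$ to $U^p$ is zero on $H^2(U,\F_p)$. Applying this $s$ times, we see that the obstruction vanishes on $Q^{p^{m+2s}}$. Let $V$ be the preimage of this subgroup. Its index is $p^{r(m+2s)}$, and $p^m<p(D+c)$.
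\end{proof}

\section{Groups of Finite Exponent}
\label{exponent}

For a finite group $P$, let $R(P)$ be the complex representation ring and $I(P)$ its augmentation ideal. Atiyah \cite{Atiyah} constructs a filtration $I(P)=R_2(P)\supseteq R_4(P)\supseteq\cdots$, natural for all homomorphisms, with these properties:
\begin{enumerate}[(a)]
\item $R_{2i}(P)/R_{2i+2}(P)$ is naturally a subquotient of $H^{2i}(P,\Z)$;
\item if $P$ is cyclic, then $R_{2i}(P)=I(P)^i$.
\end{enumerate}
For a pro-$p$ group $V$ we define $R_{2i}(V)$ as the direct limit of the discrete groups $R_{2i}(P)$ over the finite quotients $P$ of $V$. Property (a) persists.

\begin{prop}
\label{ktheory}
Let $V$ be a pro-$p$ group of type $\FP_\infty$, let $e\geq1$, and let $\psi:V\to\F_p^D$ be a homomorphism. Suppose every element of $\F_p^D$ is the image of an element of order dividing $p^e$. Then for $j\geq1$ and $n=jp^{e-1}$,
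\[
\binom Dj\leq b_1(V)+b_3(V)+\cdots+b_{2n-1}(V).
\]
\end{prop}
\begin{proof}
By (a) and Lemma \ref{betti}(iii), the right-hand side bounds $d(X)$ for every finitely generated subgroup $X$ of $R_2(V)/R_{2n+2}(V)$.

Let $\zeta$ be a primitive $p^e$th root of unity, $\omega=\zeta^{p^{e-1}}$, and $\mathfrak p=(\zeta-1)\Z[\zeta]$. Then $\omega-1$ generates $\mathfrak p^{p^{e-1}}$. Define linear characters of $V$ by $\chi_i(g)=\omega^{\psi(g)_i}$. For each $j$-element subset $J$ of $\{1,\ldots,D\}$, put
\[
\xi_J=\prod_{i\in J}(\chi_i-1)\in R_2(V),
\]
and choose $g_J\in V$, of order dividing $p^e$, such that $\psi(g_J)$ is the indicator vector of $J$. Let $X$ be generated by the classes of the $\xi_J$.

Restricting to $\langle g_J\rangle$ and using (b), we see that evaluation at $g_J$ sends $R_{2n+2}(V)$ into $\mathfrak p^{n+1}$. So the evaluations define a homomorphism $X\to\prod_J\Z[\zeta]/\mathfrak p^{n+1}$. Now $\xi_J(g_{J'})=0$ if $J\neq J'$, while $\xi_J(g_J)=(\omega-1)^j$ generates $\mathfrak p^n$. The image of $X$ is therefore elementary abelian of rank $\binom Dj$.
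\end{proof}

We also need to lift homology classes through a kernel of finite exponent. Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2} says that there is a largest finite $n$-generator group $F_n$ of exponent dividing $p^e$. Equivalently, finitely generated pro-$p$ groups of finite exponent are finite. The next lemma is a consequence of a theorem of Moravec \cite{Moravec}, whose acyclic models argument forms the first paragraph of the proof.

\begin{lem}
\label{lift}
Given $n$ and $e$, there is an integer $\nu\geq0$ such that the following holds. If $E\to W$ is a surjection of pro-$p$ groups whose kernel $T$ has exponent dividing $p^e$, and $M$ is a finite $\Z_p\llbracket W\rrbracket$-module, then the image of $H_n(E,M)\to H_n(W,M)$ contains $p^\nu H_n(W,M)$.
\end{lem}
\begin{proof}
Consider the bar complex $C_i(T)=\Z[T^i]$ as a functor on finite groups of exponent dividing $p^e$. We claim that there are a power $\mu$ of $p$ and natural maps $h_i:C_i\to C_{i+1}$, with $h_0=0$, such that $\partial h_i+h_{i-1}\partial=\mu$ for $1\leq i\leq n$. Suppose this has been arranged for $n-1$, and let $\iota\in C_n(F_n)$ be the tuple of free generators. Then $\mu\iota-h_{n-1}\partial\iota$ is a cycle, so $|F_n|$ times it is a boundary $\partial y$. Let $h_n(g_1,\ldots,g_n)$ be the image of $y$ under the homomorphism $F_n\to T$ determined by the $g_i$. Multiplying $\mu$ and the earlier $h_i$ by $|F_n|$ proves the claim.

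Passing to inverse limits, $\mu$ kills $H_i(T,M)$ for $1\leq i\leq n$, where $T$ is now the given kernel. So $\mu$ kills the target of every differential leaving position $(n,0)$ in the Lyndon--Hochschild--Serre spectral sequence, and we may take $p^\nu=\mu^n$.
\end{proof}

\section{Nilpotent Groups}
\label{nilpotent}

Fix positive integers $n$, $c$, $D$ and $t$. Put $R=\Z/p^t$ and $a=(n+1)^c$. Tensor products in this section are over $R$. Let $A=A_1\times\cdots\times A_n$, where each $A_l\cong\Z_p^D$. The ring $S_l=R\llbracket A_l\rrbracket$ is a power series ring in $D$ variables. Write $\mathfrak a_l$ for its augmentation ideal, and put $M_l=S_l/\mathfrak a_l^a$ and $Y_l=\mathfrak a_l^a/\mathfrak a_l^{a+1}$. We have exact sequences of $A$-modules, all free over $R$:
\begin{equation}
\label{ses}
0\to Y_l\to S_l/\mathfrak a_l^{a+1}\to M_l\to0.
\end{equation}
Let $M=M_1\otimes\cdots\otimes M_n$ and $Y=Y_1\otimes\cdots\otimes Y_n$. Counting monomials gives
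\begin{equation}
\label{ratio}
\frac{\rk Y}{\rk M}=\binom{D+a-1}{a}^n\binom{D+a-1}{a-1}^{-n}=\Bigl(\frac Da\Bigr)^n.
\end{equation}
Since $p^t$ divides $\binom{p^{t+a}}i$ for $1\leq i\leq a$, the action on \eqref{ses} factors through $A/p^{t+a}A$. For any pro-$p$ group $E$ with a homomorphism to $A/p^{t+a}A$, we can apply the connecting maps of \eqref{ses} to one tensor factor after another. This gives a map
\[
\delta_E:H_n(E,M)\to H_0(E,Y)=Y,
\]
natural in $E$. We will show that it is onto when $E$ is free nilpotent.

Grade $M$ by the degree of monomials, and let $M^u$ be the submodule spanned by the monomials of degree at least $u$. The top degree is $n(a-1)$.

\begin{lem}
\label{gap}
Let $X$ be a finite $R\llbracket A\rrbracket$-module having a filtration of length $\ell$ on whose factors $A$ acts trivially. If $i<n$ and $u\geq(n-1)(a-1)$, then the map
\[
H_i(A,X\otimes M^{u+\ell})\to H_i(A,X\otimes M^u)
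\]
is zero.
\end{lem}
\begin{proof}
By the long exact sequence and induction on $\ell$, we may assume $\ell=1$. Compute homology with the Koszul complex, whose differential raises the degree of monomials by one.

The Koszul complex of a polynomial ring over $R$ is the direct sum of $R$ and of split exact complexes. That of $M_l$ is obtained by discarding the monomials of degree at least $a$. It is therefore homotopy equivalent, respecting degrees, to a complex of free $R$-modules with zero differential. This complex consists of $R$ in homological degree $0$ and degree $0$, and of further terms in positive homological degree and degree $a-1$. Taking tensor products, $H_i(A,X\otimes M)$ is concentrated in degrees at most $i(a-1)$.

A cycle with coefficients in $X\otimes M^{u+1}$ is a sum of homogeneous cycles of degrees $v\geq u+1>i(a-1)$. Each of these bounds a chain of degree $v-1\geq u$.
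\end{proof}

\begin{lem}
\label{onto}
Let $W$ be the free nilpotent pro-$p$ group of class $c$ on $nD$ generators, and identify $W^{\ab}$ with $A$. Then $\delta_W$ is surjective.
\end{lem}
\begin{proof}
Let $K=[W,W]$ and $\ell=(n+1)^{c-1}$. We first check that, for $j\leq n$, the module $H_j(K,R)$ has a filtration of length at most $\ell$ with trivial action on the factors. This is clear for $c=1$. For $c>1$ let $Z=\gamma_c(W)$, which is central and torsion-free. The spectral sequence for $Z\leq K$ filters $H_j(K,R)$ by $j+1$ subquotients of the modules $H_i(K/Z,R)\otimes H_{j-i}(Z,R)$. The second factor is $R$-free with trivial action, so induction on $c$ applies.

Now take monomials $y_l=x_lm_l\in Y_l$, where $x_l$ is a variable and $m_l$ has degree $a-1$. In the Koszul complex,
\[
(m_1\otimes\cdots\otimes m_n)\otimes(x_1\wedge\cdots\wedge x_n)
\]
is a cycle. It defines a class $z\in H_n(A,M^{n(a-1)})$, whose image in $H_n(A,M)$ is sent by $\delta_A$ to $\pm y_1\otimes\cdots\otimes y_n$. It suffices to lift this image to $H_n(W,M)$.

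For each $u$ we have a spectral sequence
\[
E^2_{i,j}(u)=H_i(A,H_j(K,R)\otimes M^u)\Rightarrow H_{i+j}(W,M^u).
\]
Suppose $u\geq(n-1)(a-1)$ and $z'\in E^k_{n,0}(u+\ell)$, with $k\geq2$. By Lemma \ref{gap}, $d^kz'$ maps to zero in $E^k_{n-k,k-1}(u)$. So the image of $z'$ lies in $E^{k+1}_{n,0}(u)$. Since $(n-1)\ell\leq a-1$, we can start with $z$ and apply this for $k=2,\ldots,n$ in turn. Thus the image of $z$ in $H_n(A,M)$ survives every differential, and so comes from $H_n(W,M)$.
\end{proof}

\begin{prop}
\label{lower}
Given $n$, $c$ and $e$, there is an integer $s$ such that the following holds for all $D$. Let $V$ be a pro-$p$ group of type $\FP_n$ with subgroups $T\unlhd N\leq V$, where $T$ has exponent dividing $p^e$ and $N/T$ is nilpotent of class at most $c$. Suppose some homomorphism $\psi:V\to(\Z/p^s)^{nD}$ is trivial on $T$ and surjective on $N$. Then
\[
b_n(V)\geq\bigl(D/(n+1)^c\bigr)^n.
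\]
\end{prop}
\begin{proof}
Take $\nu$ from Lemma \ref{lift}, and put $t=\nu+1$ and $s=t+a$. Identify $(\Z/p^s)^{nD}$ with $A/p^sA$. As $W$ is free nilpotent of class $c$, the projection $W\to A/p^sA$ lifts through $\psi$ to a homomorphism $W\to N/T$. Form the fibre product $E=W\times_{N/T}N$. It maps onto $W$ with kernel $T$, and it maps to $V$, compatibly with the maps to $A/p^sA$.

By Lemmas \ref{lift} and \ref{onto}, the image of $\delta_E$ contains $p^\nu Y$. Hence so does the image of $\delta_V$. Now $d(p^\nu Y)=\rk Y$ by the choice of $t$, so Lemma \ref{betti}(ii) gives $\rk Y\leq b_n(V)\rk M$. The result follows from \eqref{ratio}.
\end{proof}

\section{Exterior Powers}
\label{exterior}

We now turn to quotients of finite cohomological dimension. Given a functor $\Phi$ from finite-dimensional $\F_p$-vector spaces to themselves, we extend it to profinite vector spaces by $\Phi(\varprojlim X_\lambda)=\varprojlim\Phi(X_\lambda)$. In particular, the exterior powers $\Lambda^jX$ and divided powers $\Gamma^jX$ are always the completed ones. If $X$ is a module for a pro-$p$ group, then so is $\Phi(X)$.

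\begin{prop}
\label{drop}
Let $H$ be a pro-$p$ group with $\cd H\leq n$, and let $X$ be an $\F_p\llbracket H\rrbracket$-module. If $H_i(H,\Lambda^jX)$ is finite for all $i,j\geq0$ with $i+j\leq n+1$, then $X$ is finite.
\end{prop}
\begin{proof}
Suppose $X$ is infinite. The hypothesis makes $H$ a finitely generated group and $X$ a finitely generated module. So there is a chain of open submodules $X=X_0>X_1>\cdots$ with $X_m/X_{m+1}\cong\F_p$ and $\bigcap X_m=0$. Contraction with the invariant functional $X_m\to\F_p$ gives exact sequences
\[
0\to\Lambda^jX_{m+1}\to\Lambda^jX_m\to\Lambda^{j-1}X_{m+1}\to0
\]
for $j\geq1$, and hence exact sequences
\begin{equation}
\label{les}
H_{i+1}(H,\Lambda^{j-1}X_{m+1})\to H_i(H,\Lambda^jX_{m+1})\to H_i(H,\Lambda^jX_m).
\end{equation}
By induction on $m$, and for fixed $m$ on $j$, all the groups $H_i(H,\Lambda^jX_m)$ with $i+j\leq n+1$ are finite.

We claim that, for $0\leq j\leq n+1$, the group $L_j(m)=H_{n+1-j}(H,\Lambda^jX_m)$ is zero for all large $m$. For $j=0$ this holds because $\cd H\leq n$. If it holds for $j-1$, then \eqref{les} shows that $L_j(m+1)\to L_j(m)$ is injective for large $m$. These groups are finite, so the maps are eventually isomorphisms. But $\varprojlim_m\Lambda^jX_m=0$, so $\varprojlim_mL_j(m)=0$, and the claim follows.

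For $j=n+1$ we get $H_0(H,\Lambda^{n+1}X_m)=0$. Then $\Lambda^{n+1}X_m=0$ by Nakayama's lemma, which is impossible as $X_m$ is infinite.
\end{proof}

\section{Polynomial Functors}
\label{functors}

Fix a pro-$p$ group $H$ with $\cd H\leq n$, where $n\geq1$. Let $\mathcal E$ be the category of extensions $1\to B\to E\to H\to1$ in which $B$ is a finite elementary abelian $p$-group. Its morphisms are the homomorphisms over $H$. We consider functors from $\mathcal E$ to $\F_p\llbracket H\rrbracket$-modules, and to non-negative chain complexes of such modules. A functor $\Phi$ on vector spaces gives one by $E\mapsto\Phi(B)$.

Our aim is to show that certain classes in the spectral sequence of $E$ cannot be boundaries, with bounds which do not depend on $B$. The method is a form of Pirashvili's vanishing lemma for cross-effects (see \cite{FFPS}). The iteration of mapping cones is modelled on the cotriple calculus of Johnson and McCarthy \cite{JM}.

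Fix $j\geq1$ and put $k=j+1$. For $E\in\mathcal E$, the group $B^k\rtimes E$ is again in $\mathcal E$, with kernel $B^k\times B$. It has commuting idempotent endomorphisms $\pi_1,\ldots,\pi_k$, where $\pi_l$ kills the $l$th factor of $B^k$ and fixes the other factors and $E$. There is also a morphism
\[
\sigma:B^k\rtimes E\to E,\qquad(b_1,\ldots,b_k;g)\mapsto b_1\cdots b_kg.
\]
For a functor $X$ on $\mathcal E$, let $(\bot X)(E)$ be the image of the idempotent $\prod_l(1-X(\pi_l))$ on $X(B^k\rtimes E)$. Let $\varepsilon:\bot X\to X$ be induced by $\sigma$. The operation $\bot$ is exact, and $\varepsilon$ is natural in $X$. The usual decomposition of $\Gamma^j$ of a direct sum shows that $\bot\Gamma^j=0$, since $k>j$.

Call $X$ \emph{decomposable} if it is a direct summand of a functor $E\mapsto\Psi(B,\ldots,B)$, where $\Psi(B_1,\ldots,B_{k+1})$ is a functor of $k+1$ vector spaces which vanishes whenever one of $B_1,\ldots,B_k$ is zero.

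\begin{lem}
\label{decomp}
If $X$ is decomposable, then $\varepsilon:\bot X\to X$ has a natural section, and its kernel is decomposable.
\end{lem}
\begin{proof}
Both assertions pass to direct summands, so let $X=\Phi(B)=\Psi(B,\ldots,B)$. Let $\iota_1,\ldots,\iota_{k+1}:B\to B^k\times B$ be the inclusions of the factors. For $l\leq k$ we have $\pi_l\iota_l=0$, so $\Phi(\pi_l)$ kills the image of $\Psi(\iota_1,\ldots,\iota_{k+1})$. This map therefore lands in $\bot X$, and it is a section because each $\sigma\iota_l$ is the identity. So $\ker\varepsilon$ is a summand of $\bot X$. Finally, $\bot X$ is decomposable: it is the diagonal of the functor $\prod_l(1-\Phi(\pi_l))\,\Phi(B_1\oplus\cdots\oplus B_{k+1})$.
\end{proof}

Below, $X[N]$ denotes a module $X$ placed in homological degree $N$, and $\mathcal D$ is the derived category of $\F_p\llbracket H\rrbracket$-modules.

\begin{lem}
\label{extend}
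Let $C$ be a functor from $\mathcal E$ to complexes such that $H_aC$ is decomposable for all $a<N$. Let $\varphi:H_NC\to\Gamma^j$ be natural. Then for each $E\in\mathcal E$ some morphism $C(E)\to\Gamma^jB[N]$ in $\mathcal D$ induces $\varphi$.
\end{lem}
\begin{proof}
Choose $a_0\leq N$ such that $H_aC=0$ for $a<a_0$. We use induction on $N-a_0$. If $a_0=N$, truncation gives the morphism.

Otherwise let $C'$ be the mapping cone of $\varepsilon:\bot C\to C$. For $a<N$, Lemma \ref{decomp} and the long exact sequence identify $H_aC'$ with the kernel of $\bot H_{a-1}C\to H_{a-1}C$. So $H_aC'$ is decomposable for $a<N$, and zero for $a\leq a_0$. In degree $N$ there is an exact sequence
\[
\bot H_NC\xrightarrow{\ \varepsilon\ }H_NC\to H_NC'\to K\to0
\]
with $K$ decomposable. As $\bot\Gamma^j=0$, naturality gives $\varphi\varepsilon=0$. We may therefore push out along $\varphi$, obtaining an exact sequence $0\to\Gamma^j\to X\to K\to0$ and a map $H_NC'\to X$.

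The map $\bot X\to\bot K$ is an isomorphism. So the composite $K\to\bot K\cong\bot X\to X$, whose first arrow is the section of Lemma \ref{decomp}, splits this sequence. Hence $\varphi$ extends to a natural map $H_NC'\to\Gamma^j$. Apply the inductive hypothesis to $C'$, and compose with $C\to C'$.
\end{proof}

Choose $f$ with $p^f\geq n$, and put $q=p^{f+2k}$ and $N=2jq$. Writing $\beta$ for the Bockstein, we have a natural injective linear map
\[
S^j(B^*)\to H^N(B,\F_p),\qquad x_1\cdots x_j\mapsto(\beta x_1\cdots\beta x_j)^q.
\]
Let $\varphi:H_N(B,\F_p)\to\Gamma^jB$ be its dual, which is surjective.

\begin{lem}
\label{boundary}
Let $1\to B\to E\to H\to1$ be an extension of pro-$p$ groups with $B$ elementary abelian, not necessarily finite. For each $i$, the map
\[
\varphi_*:E^2_{i,N}=H_i(H,H_N(B,\F_p))\to H_i(H,\Gamma^jB)
\]
kills every element which becomes a boundary on some page of the Lyndon--Hochschild--Serre spectral sequence.
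\end{lem}
\begin{proof}
By naturality and passage to the inverse limit, we may assume $B$ is finite.

We claim that $H_a(B,\F_p)$ is decomposable for $N-n\leq a<N$. Let $\alpha(m)$ be the sum of the base $p$ digits of $m$. Write $m=m_1+\cdots+m_{\alpha(m)}$, with each $m_l$ a power of $p$. Comultiplication followed by multiplication,
\[
\Gamma^m\to\Gamma^{m_1}\otimes\cdots\otimes\Gamma^{m_{\alpha(m)}}\to\Gamma^m,
\]
is multiplication by $m!/\prod m_l!$, which is prime to $p$. So $\Gamma^m$ is a summand of a tensor product of $\alpha(m)$ functors which vanish at zero. The same holds for $\Lambda^m$.

Now $H_a(B,\F_p)$ is naturally $\Gamma^aB$ if $p=2$, and $\bigoplus_{u+2v=a}\Lambda^uB\otimes\Gamma^vB$ if $p$ is odd. For $N-n\leq a<N$, the digits of $a$ in positions $f,\ldots,f+2k-1$ all equal $p-1$, so $\alpha(a)\geq2k$. If $u+2v=a$, then $\alpha(a)\leq\alpha(u)+2\alpha(v)$, so $\alpha(u)+\alpha(v)\geq k$. This proves the claim.

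Let $F(E)$ be the complex of $B$-coinvariants of the completed bar resolution of $\F_p$ over $E$. It is functorial in $E$, and its homology is $H_*(B,\F_p)$. Lemma \ref{extend} applies to the truncation $\tau_{\geq N-n}F$, and gives a morphism $\tau_{\geq N-n}F(E)\to\Gamma^jB[N]$ inducing $\varphi$. The obstructions to extending it over $F(E)$ lie in the groups
\[
\Ext^{N+1-a}_{\F_p\llbracket H\rrbracket}(H_a(B,\F_p),\Gamma^jB),\qquad a<N-n.
\]
These vanish, because $\F_p\llbracket H\rrbracket$ has global dimension $\cd H$ \cite{Brumer}.

We thus have a morphism $F(E)\to\Gamma^jB[N]$ in $\mathcal D$. It induces a morphism of hyperhomology spectral sequences over $H$, starting at the second page, and this morphism is $\varphi_*$ in row $N$. The source is the Lyndon--Hochschild--Serre spectral sequence. The target has only one non-zero row, so it has no non-zero boundaries.
\end{proof}

A functor on finite-dimensional $\F_p$-vector spaces is called \emph{finite} if it has a finite composition series. The functors $\Lambda^j$, $\Gamma^j$ and $H_a(-,\F_p)$ are finite. Kuhn's embedding theorem \cite{Kuhn} says that every finite functor embeds in a finite direct sum of symmetric powers. Dually, every finite functor is a quotient of a finite direct sum of functors $\Gamma^j$, $j\geq0$.

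\begin{prop}
\label{allfinite}
Let $G$ be a pro-$p$ group of type $\FP_\infty$ with an elementary abelian normal subgroup $B$ such that $H=G/B$ has finite cohomological dimension. Then $H_i(H,\Phi(B))$ is finite for every $i$ and every finite functor $\Phi$.
\end{prop}
\begin{proof}
We use induction on $i$. Assume the result in all degrees below $i$, an empty assumption when $i=0$. Then in the spectral sequence of $B\unlhd G$ every term $E^2_{i',a}$ with $i'<i$ is finite. Only finitely many differentials leave position $(i,a)$, and each has finite target. So the permanent cycles have finite index in $E^2_{i,a}$. Also $E^\infty_{i,a}$ is finite, since $G$ is of type $\FP_\infty$. Hence, for every $a$, the elements which become boundaries have finite index in $E^2_{i,a}$.

In row $0$ there are no non-zero boundaries, so $H_i(H,\Gamma^0B)=E^2_{i,0}$ is finite. For $j\geq1$, take $N$ and $\varphi$ as above. By Lemma \ref{boundary}, $\varphi_*:E^2_{i,N}\to H_i(H,\Gamma^jB)$ has finite image. Its cokernel embeds in $H_{i-1}(H,(\ker\varphi)(B))$, which is finite by induction. So $H_i(H,\Gamma^jB)$ is finite for all $j$.

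Finally, let $\Phi$ be any finite functor. Choose an exact sequence of finite functors $0\to\Phi'\to\bigoplus_l\Gamma^{j_l}\to\Phi\to0$. Then $H_i(H,\Phi(B))$ lies in an exact sequence between the finite groups $\bigoplus_lH_i(H,\Gamma^{j_l}B)$ and $H_{i-1}(H,\Phi'(B))$.
\end{proof}

\section{The Main Results}
\label{main}

\begin{thm}
\label{main1}
Let $G$ be a pro-$p$ group of type $\FP_\infty$, and $N$ a normal subgroup such that $G/N$ has finite rank. If $N$ is an extension of a group of finite exponent by a nilpotent group, then $G$ has finite rank.
\end{thm}
\begin{proof}
Choose $c$ and $e$ such that $T=\gamma_{c+1}(N)$ has exponent dividing $p^e$. Put $\bar N=N/T$ and $A=\bar N^{\ab}$. Let $r$ be the dimension of $G/N$, put $n=r+1$, and take $s$ from Proposition \ref{lower}.

Suppose $p^{s-1}A/p^sA$ is infinite. Apply Lemma \ref{index} with $nD$ in place of $D$. For the resulting subgroup $V$, Proposition \ref{lower} and Lemma \ref{betti}(i) give
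\[
\bigl(D/(n+1)^c\bigr)^{r+1}\leq b_n(V)\leq C(nD)^r\,b_n(G).
\]
This is false for large $D$. So $p^{s-1}A/p^sA$ is finite, and $mA$ is a finitely generated pro-$p$ group, where $m=p^{s-1}$.

Next we show that $G$ is an extension of a group of finite exponent by a group of finite rank. Choose a finitely generated subgroup $L\leq\bar N$ whose image in $A$ contains $mA$, and write $\gamma_i=\gamma_i(\bar N)$. The group $\gamma_i/\gamma_{i+1}$ is generated by commutators $[x_1,\ldots,x_i]$, which depend multilinearly on the images of the $x_l$ in $A$. So $L\gamma_i/L\gamma_{i+1}$ has exponent dividing $m^i$. Putting $h=m^{c(c+1)/2}$, we get $x^h\in L$ for every $x\in\bar N$.

Being finitely generated and nilpotent, $L$ has finite rank and finite torsion subgroup. So the torsion elements of $\bar N$ have bounded order, and form a closed characteristic subgroup $T_1/T$. The group $N/T_1$ is torsion-free and nilpotent, so its upper central factors are torsion-free. The $h$th power map embeds each of them in a section of $L$, so each is finitely generated. Thus $G/T_1$ has finite rank, of dimension $r_1$ say, and $T_1$ has exponent dividing $p^{e_1}$ for some $e_1\geq1$.

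Suppose $T_1$ is not finitely generated. Apply Lemma \ref{index} to $T_1$ and its abelianisation, with $s=1$. For each $D$ we get an open subgroup of index at most $C_1D^{r_1}$ which satisfies the hypothesis of Proposition \ref{ktheory}. With $n_1=(r_1+1)p^{e_1-1}$, this gives
\[
\binom D{r_1+1}\leq C_1D^{r_1}\sum_{i=1}^{n_1}b_{2i-1}(G),
\]
which is again false for large $D$. So $T_1$ is finitely generated, and hence finite by Zelmanov's theorem. Therefore $G$ has finite rank.
\end{proof}

\begin{rem}
Only the last paragraph uses more than type $\FP_{r+1}$. So type $\FP_{r+1}$ already forces $G$ to be (finite exponent)-by-(finite rank), whatever the class and exponent occurring in $N$.
\end{rem}

\begin{thm}
\label{main2}
Let $G$ be a pro-$p$ group with an abelian normal subgroup $B$, and put $H=G/B$.
\begin{enumerate}[(i)]
\item Suppose $G$ is of type $\FP_\infty$, $B$ is elementary abelian and $H$ has finite virtual cohomological dimension. Then $B$ is finite.
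\item Suppose $\cd H=n<p$, $G$ is of type $\FP_{n+1}$, $B$ is torsion-free and the extension splits. Then $B$ is finitely generated.
\end{enumerate}
In both cases $G$ has finite virtual cohomological dimension.
\end{thm}
\begin{proof}
(i) Passing to an open subgroup containing $B$, we may assume $\cd H$ is finite. By Proposition \ref{allfinite}, all the groups $H_i(H,\Lambda^jB)$ are finite. So $B$ is finite by Proposition \ref{drop}. An open subgroup of $G$ which meets $B$ trivially embeds in $H$.

(ii) The spectral sequence of the extension has $E^2_{i,j}=H_i(H,\Lambda^j(B/pB))$. Each $\lambda\in\Z_p^\times$ gives an automorphism of $B\rtimes H$, which multiplies $B$ by $\lambda$ and fixes $H$. It acts on row $j$ by $\lambda^j$. A non-zero differential $d^k$, with $k\geq2$, must therefore have $k-1$ divisible by $p-1$. Then $k\geq p>n$, which is impossible as only columns $0,\ldots,n$ are non-zero.

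So $E^2=E^\infty$, and $H_i(H,\Lambda^j(B/pB))$ is finite for $i+j\leq n+1$. By Proposition \ref{drop}, $B/pB$ is finite. Thus $B\cong\Z_p^d$ for some $d$, and $\cd G\leq n+d$.
\end{proof}

The group $\Z_p\llbracket\Z_p\rrbracket\rtimes\Z_p$ is finitely generated, so $\FP_{n+1}$ cannot be weakened to $\FP_n$ in (ii).

\section{Soluble Groups}
\label{soluble}

We record some cases of Kropholler's conjecture which follow from Theorem \ref{main1}. There is no bound on the derived length in any of them, and they hold for insoluble groups too.

\begin{cor}
Let $G$ be a pro-$p$ group of type $\FP_\infty$. Then $G$ has finite rank if either
\begin{enumerate}[(i)]
\item some term of the lower central series of $G'$, for instance $G''$, has finite exponent; or
\item $G$ has a normal subgroup $N$ satisfying an Engel identity, with $G/N$ of finite rank.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), apply Theorem \ref{main1} with $N=G'$. For (ii), Burns and Medvedev \cite{BM} prove that every finite $n$-Engel group is an extension of a group of exponent dividing $e(n)$ by a nilpotent group of class at most $c(n)$. So $\gamma_{c(n)+1}(N)$ has finite exponent, and Theorem \ref{main1} applies.
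\end{proof}

\begin{cor}
Let $G$ be a pro-$p$ group of type $\FP_\infty$ with normal subgroups $G\geq G_1\geq\cdots\geq G_k=1$. Suppose that $G/G_1$ has finite rank, that each $G_i/G_{i+1}$ is (finite exponent)-by-nilpotent, and that $G$ splits over $G_i$ for each $i\geq2$. Then $G$ has finite rank.
\end{cor}
\begin{proof}
For $i\geq2$ the group $G/G_i$ is a retract of $G$, so its mod $p$ homology groups are finite. By induction on $i$ and Theorem \ref{main1}, each $G/G_i$ has finite rank.
\end{proof}

To reach the full conjecture in this way, one would have to lift homology classes through kernels more general than those of Lemmas \ref{lift} and \ref{onto}. The first lemma needs the homology of the kernel to have bounded exponent, and the second needs the action on it to be nilpotent of bounded length. Both conditions fail for the derived subgroup of a free metabelian pro-$p$ group. Torsion-free abelian kernels are also what limits Theorem \ref{main2}, since their cohomology has no polynomial classes of which to take $p$th powers.

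\begin{question}
If a pro-$p$ group of type $\FP_\infty$ has a torsion-free abelian normal subgroup $B$ whose quotient has finite cohomological dimension, must $B$ be finitely generated?
\end{question}

\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES \textbf{9} (1961), 23--64.

\bibitem{Brumer} A. Brumer, \emph{Pseudocompact algebras, profinite groups and class formations}, J. Algebra \textbf{4} (1966), 442--470.

\bibitem{BM} R. G. Burns and Yu. Medvedev, \emph{A note on Engel groups and local nilpotence}, J. Austral. Math. Soc. Ser. A \textbf{64} (1998), 92--100.

\bibitem{CC} G. Corob Cook, \emph{On profinite groups of type $\FP_\infty$}, arXiv:1412.1876. Numbering refers to the arXiv version.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

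\bibitem{FFPS} V. Franjou, E. M. Friedlander, T. Pirashvili and L. Schwartz, \emph{Rational Representations, the Steenrod Algebra and Functor Homology}, Panoramas et Synth\`eses 16, Soc. Math. France, 2003.

\bibitem{JM} B. Johnson and R. McCarthy, \emph{Deriving calculus with cotriples}, Trans. Amer. Math. Soc. \textbf{356} (2004), 757--803.

\bibitem{King} J. D. King, \emph{Homological finiteness conditions for pro-$p$ groups}, Comm. Algebra \textbf{27} (1999), 4969--4991.

\bibitem{KP} D. H. Kochloukova and A. G. S. Pinto, \emph{Homological growth of nilpotent-by-abelian pro-$p$ groups}, arXiv:2510.00421.

\bibitem{Krop} P. H. Kropholler, \emph{On groups of type $(\FP)_\infty$}, J. Pure Appl. Algebra \textbf{90} (1993), 55--67.

\bibitem{Kuhn} N. J. Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra: I}, Amer. J. Math. \textbf{116} (1994), 327--360.

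\bibitem{Moravec} P. Moravec, \emph{Uniform exponent bounds for integral group homology}, arXiv:2608.22913.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{SW} P. Symonds and T. Weigel, \emph{Cohomology of $p$-adic analytic groups}, in New Horizons in Pro-$p$ Groups, Progr. Math. 184, Birkh\"auser, 2000, 349--410.

\bibitem{Wilson} J. S. Wilson, \emph{Finite presentations of pro-$p$ groups and discrete groups}, Invent. Math. \textbf{105} (1991), 177--183.

\bibitem{Z1} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR Izv. \textbf{36} (1991), 41--60.

\bibitem{Z2} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for $2$-groups}, Math. USSR Sb. \textbf{72} (1992), 543--565.

\end{thebibliography}

\end{document}
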